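\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hermite--Pad\'e equations and complete integrability]{Hermite--Pad\'e equations, the Laurent property and complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hermite--Pad\'e approximation, Hirota equation, multidimensional Toda system, Cauchy problem, Laurent property, Liouville integrability}
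\subjclass[2020]{37K60, 37J70, 39A36, 41A21, 14H70}

\begin{abstract}
The determinants of the Hermite--Pad\'e table satisfy the Hirota equations together with a quadratic constraint due to Paszkowski. The resulting multidimensional Toda system and its non-autonomous extension are known to have a linear problem. We solve their Cauchy problem on the whole lattice $\ZZ^m$. For every direction with distinct positive components we give a set of points near a staircase which carries free initial data and determines the solution. Each value of the solution is a Laurent polynomial in the data, and only the values on the staircase occur in denominators. We prove also that the corresponding periodic reductions are integrable in the sense of Liouville, and that they linearize on Jacobians of explicit spectral curves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hermite--Pad\'e approximation and the Toda equations}
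Doliwa and Siemaszko~\cite{DS} identified the recurrences of the Hermite--Pad\'e table of $m$ power series with a reduction of Hirota's discrete Kadomtsev--Petviashvili system~\cite{Hirota}. Their main theorem says that the Hirota equations, supplemented by a constraint which goes back to Paszkowski~\cite{Paszkowski}, are the compatibility condition of a linear problem with a spectral parameter. Equivalent equations had appeared in the theory of multiple orthogonal polynomials~\cite{ADMV}. For $m=2$ they reduce to the discrete-time Toda chain.

Doliwa subsequently found a non-autonomous version, related to interpolation~\cite{Dol-NA}, and non-commutative versions~\cite{Dol-NC,Dol-BO}. In all these works integrability means the existence of a linear problem, and the solutions constructed are determinants or quasideterminants supported in an orthant. The known boundary value problems~\cite{DS,ADV,FHV} also concern an orthant. The application of spectral and algebro-geometric methods to more general solutions is listed as open in~\cite[Section~6]{Dol-NA}.

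For $m\geq3$ the system is overdetermined, so it is not evident which values of a solution on $\ZZ^m$ can be chosen freely. This makes it hard even to state two stronger forms of integrability. One is the Laurent property, which is known for the Hirota equation alone and for its travelling wave reductions~\cite{FZ,Mase}. The other is Liouville integrability of the maps generated by periodic data on a staircase~\cite{PNC}.

\subsection{Description of the main results}
We work with the non-autonomous system, which contains that of~\cite{DS}, and with arbitrary $m\geq 2$. Let $\gamma(t)$, $t\in\ZZ$, be a lattice path with steps $\gamma(t+1)=\gamma(t)+e_{k(t)}$, admissible in the sense of Section~\ref{sec:adm}. Such paths exist in every direction $v$ with $v_1>\dots>v_m>0$. Put
\begin{equation}\label{eq:Sigma}
\Sigma=\{\gamma(t):t\in\ZZ\}\cup\{\gamma(t)+e_j,\ \gamma(t+1)-e_j : t\in\ZZ,\ j>k(t)\}.
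\end{equation}
We prove the following.
\begin{itemize}
\item The values of $\tau$ on $\Sigma$ are free Cauchy data. Every nowhere vanishing solution on $\ZZ^m$ is given by universal Laurent polynomials in these data, with integer coefficients and with only the values $\tau(\gamma(t))$ in denominators (Theorem~\ref{th:Cauchy}).
\item For $m\geq3$ the system with the original $(m+1)$-term Paszkowski constraint has the Laurent property as well (Corollary~\ref{cor:Pasz}).
\item For every integer period $v_1>\dots>v_m>0$ the lattice shifts are commuting birational symplectic maps of $\CC^{2d}$, where $d=\sum_l(m-l)v_l$. They have $d$ independent polynomial integrals in involution, and they act by translations on the Jacobian of a curve of genus $d-m+1$ (Theorem~\ref{th:Liouville}).
\end{itemize}
To our knowledge these statements are new for every $m\geq3$, already in the autonomous case.

Several of the tools are classical. The description of $\tau$-functions by subspaces of Laurent series is that of Sato and Segal--Wilson~\cite{SW}; for multiple orthogonal polynomials compare~\cite{AFM}. The spectral transform follows Krichever~\cite{Krichever} and van Moerbeke--Mumford~\cite{vMM}, and Lemma~\ref{lem:Ham} is a form of the $r$-matrix argument~\cite{FT}. Related integrable systems attached to Newton polygons were constructed in~\cite{GK}. The main new step is the solution, in Section~\ref{sec:Cauchy}, of all the relations which the system imposes along a staircase.

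After recalling the equations, we describe their solutions by chains of subspaces in Section~\ref{sec:chains}. Section~\ref{sec:Cauchy} treats the Cauchy problem and Section~\ref{sec:periodic} the periodic reductions.

\subsection{The multidimensional Toda system}
Fix a field $\Bbbk$ and a sequence of \emph{nodes} $x_t\in\Bbbk$, $t\in\ZZ$. For $n\in\ZZ^m$ let $|n|=n_1+\dots+n_m$. Subscripts in brackets denote shifts, so that $\tau_{(\pm i)}(n)=\tau(n\pm e_i)$. For a nowhere vanishing function $\tau\colon\ZZ^m\to\Bbbk$ put
\[
F=\tau^{-2}\big(\tau_{(1)}\tau_{(-1)}+\dots+\tau_{(m)}\tau_{(-m)}\big).
\]
The non-autonomous multidimensional Toda system~\cite{Dol-NA}, with the nodes renumbered, is
\begin{gather}
\label{eq:H}
\tau_{(i)}\tau_{(jk)}-\tau_{(j)}\tau_{(ik)}+\tau_{(k)}\tau_{(ij)}=0,\qquad i<j<k,\\
\label{eq:F}
F_{(j)}-F_{(i)}=(x_{|n|+2}-x_{|n|+1})\frac{\tau\,\tau_{(ij)}}{\tau_{(i)}\tau_{(j)}},\qquad i<j.
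\end{gather}
Its linear problem is
\begin{equation}\label{eq:lin}
\phi_{(j)}\tau_{(i)}-\phi_{(i)}\tau_{(j)}=\phi_{(ij)}\tau\quad(i<j),\qquad
(x-x_{|n|})\phi\,\tau=\sum_i\phi_{(i)}\tau_{(-i)}.
\end{equation}
If all the nodes vanish, then \eqref{eq:F} says that $F$ depends on $|n|$ only, and we obtain the system of~\cite[Theorem~4.1]{DS}. The Paszkowski constraint is the case $F\equiv1$, that is
\begin{equation}\label{eq:P}
\tau^2=\tau_{(1)}\tau_{(-1)}+\dots+\tau_{(m)}\tau_{(-m)}.
\end{equation}

Multiplication of $\tau$ by a function of $|n|$ preserves the system. Multiplication by $\lambda^{\rho(n)}$, where $\rho(n)=\sum_i n_i(n_i-1)/2$, multiplies $F$ and the nodes by $\lambda$. We shall need the rational-valued solution
\begin{equation}\label{eq:vac}
\tau(n)=m^{-\rho(n)}\prod_{i<j}(j-i)^{n_in_j},\qquad x_t=0,\qquad F\equiv 1.
\end{equation}

\section{Transfer matrices and chains of subspaces}\label{sec:chains}
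In this Section we show that nowhere vanishing solutions come from chains of subspaces of Laurent series, and we express $\tau$ by a finite determinant. We write $E_{ij}$ for the matrix units and put $x^n=\diag(x^{n_1},\dots,x^{n_m})$.

\subsection{The zero curvature form}
An \emph{elementary matrix} of type $k$, with entries $a_j,b_j$ ($j\neq k$) and with $\xi=x-\mathrm{const}$, is
\begin{equation}\label{eq:T}
T=B\,\Xi\,C,\qquad B=I-\sum_{j\neq k}b_jE_{kj},\quad \Xi=I+(\xi-1)E_{kk},\quad C=I-\sum_{j\neq k}a_jE_{jk}.
\end{equation}
Thus $y'=Ty$ means
\begin{equation}\label{eq:Ty}
y'_j=y_j-a_jy_k\quad(j\neq k),\qquad y'_k=\xi y_k-\sum_{j\neq k}b_jy'_j .
\end{equation}
By convention $a_k=b_k=1$.

Let $\sigma_i(n)=(-1)^{n_{i+1}+\dots+n_m}$, so that $\sigma_{i(k)}=\sgn(i-k)\sigma_i$ for $k\neq i$. For nowhere vanishing $\tau$ define
\begin{equation}\label{eq:A}
p_i=\sigma_i\frac{\tau_{(i)}}{\tau},\qquad
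A_{ij}=\sgn(j-i)\,\sigma_i\sigma_j\frac{\tau_{(i,-j)}}{\tau}\quad(i\neq j).
\end{equation}
Then $A_{ij(j)}=-p_i/p_j$. The functions $A_{ij}$ determine $\tau$ up to a factor depending on $|n|$. Let $T_k(n)$ be the elementary matrix of type $k$ with
\begin{equation}\label{eq:ab}
a_j=-A_{jk}(n+e_k),\qquad b_j=A_{kj}(n),\qquad \xi=x-x_{|n|+1}.
\end{equation}
In the variables $y_i=\sigma_i\phi_{(i)}/\tau$ the linear problem \eqref{eq:lin} becomes $y_{(k)}=T_ky$. Direct substitution gives also
\begin{equation}\label{eq:Fab}
F_{(k)}=\frac{1}{p_k}\Big(p_{k(k)}+\sum_{j\neq k}A_{kj}\,p_{j(k)}\Big).
\end{equation}

The following Lemma is the compatibility theorem of~\cite{DS,Dol-NA} in matrix form. We include a proof because two of its formulas are used later.

\begin{Lem}\label{lem:zc}
A nowhere vanishing function $\tau$ solves \eqref{eq:H}--\eqref{eq:F} if and only if
\begin{equation}\label{eq:zc}
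T_{l(k)}T_k=T_{k(l)}T_l,\qquad k<l.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{eq:A} the Hirota equations are equivalent to the discrete Darboux equations
\begin{equation}\label{eq:Darboux}
A_{ij(k)}=A_{ij}+A_{ik(k)}A_{kj},\qquad i,j,k\ \text{distinct}.
\end{equation}
Fix $k<l$ and let $j$ run over the other indices. Put $\hat A=A_{(kl)}$, $\xi_r=x-x_{|n|+r}$ and
\[
u=A_{lk(k)}=1/A_{kl(l)},\qquad Y_{kl}=A_{kl}-\hat A_{kl}-\sum_jA_{kj}\hat A_{jl},
\]
and define $Y_{lk}$ by exchanging $k$ and $l$.

Apply both sides of \eqref{eq:zc} to a column $y$. On the left, the $j$th entry is $y_j+(A_{jk(k)}+\hat A_{jl}u)y_k+\hat A_{jl}y_l$, and on the right it is the symmetric expression. So these entries agree for all $n,k,l$ exactly when \eqref{eq:Darboux} holds. Assume this, and call them $\hat y_j$.

Put $w=y_l+uy_k$. The $k$th entry on the left and the $l$th entry on the right are
\[
\hat y_k=\xi_1y_k-\sum_jA_{kj}\hat y_j-Y_{kl}w,\qquad
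\hat y_l=\xi_1y_l-\sum_jA_{lj}\hat y_j-Y_{lk}w/u .
\]
By \eqref{eq:Ty} and \eqref{eq:Darboux}, each of the two remaining equalities reads
\[
\xi_2w=\hat y_l+u\hat y_k+\sum_j(A_{lj}+uA_{kj})\hat y_j,
\]
which is
\begin{equation}\label{eq:Y}
uY_{kl}+u^{-1}Y_{lk}=x_{|n|+2}-x_{|n|+1}.
\end{equation}
Formula \eqref{eq:Fab} gives $F_{(k)}=Y_{kl}\,p_{l(k)}/p_k$, and similarly for $F_{(l)}$. Hence the left side of \eqref{eq:Y} equals $(F_{(l)}-F_{(k)})\tau_{(k)}\tau_{(l)}/(\tau\tau_{(kl)})$, and \eqref{eq:Y} is \eqref{eq:F}.
\end{proof}

\begin{Rem}
The matrices \eqref{eq:T} are classical versions of the oscillator Lax matrices of~\cite{BFLMS}; see also~\cite{FP}.
\end{Rem}

\subsection{The formal wave matrix}
For a commutative ring $R$ let $\cG(R)$ be the group of formal series $\Psi=I+\Psi^1x^{-1}+\cdots$ of $m\times m$ matrices over $R$. The next statement is read off from \eqref{eq:Ty}.

\begin{Lem}\label{lem:step}
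Let $\Psi\in\cG(R)$ and let $T$ be elementary of type $k$. Then $\tilde\Psi=T\Psi x^{-e_k}$ belongs to $\cG(R)$ if and only if $\Psi^1_{kj}=b_j$ for all $j\neq k$. In that case, for distinct $i,j\neq k$,
\[
\tilde\Psi^1_{ik}=-a_i,\qquad \tilde\Psi^1_{ij}=\Psi^1_{ij}-a_ib_j .
\]
\end{Lem}

\begin{Prop}\label{prop:wave}
For every nowhere vanishing solution there are matrices $\Phi(n)=\Psi(n)x^n$, with $\Psi(n)\in\cG(\Bbbk)$, such that $\Phi_{(k)}=T_k\Phi$ for all $k$.
\end{Prop}
\begin{proof}
Fix $j$ and consider columns $q=e_j+O(x^{-1})$ with $q_j=1$. The map $q\mapsto T_j(n)q/(T_j(n)q)_j$ has components
\[
q_i\mapsto \frac{q_i-a_i}{\xi-\sum_{l\neq j}b_l(q_l-a_l)},\qquad i\neq j.
\]
It preserves the set of such columns, and it turns a difference $O(x^{-r})$ into $O(x^{-r-1})$. So there is exactly one family $q(n)$, $n\in\ZZ^m$, for which $T_jq$ is proportional to $q_{(j)}$. It satisfies $q_i=A_{ij}x^{-1}+O(x^{-2})$.

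For $k\neq j$ it follows that $T_kq=e_j+O(x^{-1})$. By \eqref{eq:zc} the normalized columns $T_kq$ form another family with the defining property of $q_{(k)}$. Uniqueness gives, for all $k$,
\[
T_kq=x^{\delta_{jk}}g_k\,q_{(k)},\qquad g_k=1+O(x^{-1}).
\]
Again by \eqref{eq:zc} we have $g_{l(k)}g_k=g_{k(l)}g_l$, so $g_k=f_{(k)}/f$ for some $f=1+O(x^{-1})$. Take $fq$ as the $j$th column of $\Psi$.
\end{proof}

\subsection{Perfect chains and determinants}\label{sec:det}
Let $H=\Bbbk((x^{-1}))^m$ be the space of rows, and let $H_n$ be the subspace of rows whose $j$th component is $O(x^{n_j-1})$ for every $j$. A \emph{chain} is a sequence of $\Bbbk$-subspaces $W_N\subset H$, $N\in\ZZ$, with
\[
(x-x_{N+1})W_N\subset W_{N+1}\subset W_N .
\]
A point $n$ is \emph{normal} if $H=W_{|n|}\oplus H_n$, and the chain is \emph{perfect} if all points are normal. At a normal point there are unique rows $y_i(n)\in W_{|n|}$ congruent to $x^{n_i}e_i$ modulo $H_n$. They form the \emph{frame} $\Phi(n)=\Psi(n)x^n$, with $\Psi(n)\in\cG(\Bbbk)$.

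\begin{Rem}
The terminology imitates that of Mahler~\cite{Mahler}. In the Hermite--Pad\'e problem $W_N$, $N\geq0$, consists of the polynomial rows $Y$ such that $\sum_iY_if_i$ is divisible by $x^N$.
\end{Rem}

A \emph{staircase} is a path $\gamma\colon\ZZ\to\ZZ^m$ with $|\gamma(t)|=t$ and $\gamma(t+1)=\gamma(t)+e_{k(t)}$, in which every \emph{letter} $k\in\{1,\dots,m\}$ occurs for arbitrarily large positive and negative $t$.

Suppose that all points of $\gamma$ are normal. The monomials $\mu_t=x^{\gamma_{k(t)}(t)}e_{k(t)}$ enumerate all the $x^se_j$, and the rows $z_t=y_{k(t)}(\gamma(t))$ have the triangular form
\[
z_t=\mu_t+\sum_{u<t}Z_{tu}\mu_u .
\]
Any element of $W_N$ can be reduced by the $z_t$, $t\geq N$, to an element of $W_N\cap H_{\gamma(N)}=0$. So these $z_t$ form a basis of $W_N$.

Put $Z_{tt}=1$ and $Z_{tu}=0$ for $u>t$. For $M$ so large that $n\leq\gamma(M)$ componentwise, define
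\begin{equation}\label{eq:Delta}
\Delta(n)=\det\big(Z_{tu}\big),\qquad |n|\leq t<M,\quad u<M,\quad \mu_u\notin H_n,
\end{equation}
with rows and columns in increasing order. This minor is square and independent of $M$, and $\Delta(\gamma(t))=1$. It is the determinant of the map from the span of $z_{|n|},\dots,z_{M-1}$ to $H_{\gamma(M)}/H_n$. Since $H=W_M\oplus H_{\gamma(M)}$, the point $n$ is normal if and only if $\Delta(n)\neq0$.

\begin{Lem}\label{lem:chain}
\textup{(a)} If $n$ and $n+e_k$ are normal, then $\Phi(n+e_k)=T\Phi(n)$, where $T$ is elementary of type $k$ with $a_j=-\Psi^1_{jk}(n+e_k)$, $b_j=\Psi^1_{kj}(n)$ and $\xi=x-x_{|n|+1}$.

\textup{(b)} Let $\Phi_t=\Psi_tx^{\gamma(t)}$, $\Psi_t\in\cG(\Bbbk)$, satisfy $\Phi_{t+1}=T_t\Phi_t$, where $T_t$ is elementary of type $k(t)$ with $\xi=x-x_{t+1}$. Then $W_N=\Bbbk[x]^m\Phi_N$ is a chain with the frames $\Phi_t$ along $\gamma$, and it is the only one.
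\end{Lem}
\begin{proof}
(a) The difference of the two sides of the first equation in \eqref{eq:Ty} lies in $W_{|n|}\cap H_n=0$. For the second equation it lies in $W_{|n|+1}\cap H_{n+e_k}=0$.

(b) The matrices $T_t$ and $\xi T_t^{-1}$ are polynomial, so we have a chain. Multiplying $H=\Bbbk[x]^m\oplus H_0$ by $\Phi_N$ shows that $\gamma(N)$ is normal. Uniqueness holds because the $z_t$, $t\geq N$, span $W_N$.
\end{proof}

\begin{Prop}\label{prop:det}
Let $\gamma$ be a staircase and let $c_t\in\Bbbk$ be non-zero. For every perfect chain there is a nowhere vanishing solution with $\tau(\gamma(t))=c_t$ such that the frames satisfy $\Phi_{(k)}=T_k\Phi$. It is given by
\begin{equation}\label{eq:tau}
\tau(n)=\varepsilon(n)\,c_{|n|}\,\Delta(n),
\end{equation}
where the sign $\varepsilon(n)$ depends only on $n$ and $\gamma$. Every nowhere vanishing solution arises in this way.
\end{Prop}
\begin{proof}
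Let $\lambda_N$ be the linear form on $W_N$ with kernel $W_{N+1}$ and with $\lambda_N(z_N)=\sigma_{k(N)}(\gamma(N))c_{N+1}/c_N$. Put $\pi_i(n)=\lambda_N(y_i(n))$, where $N=|n|$. Cramer's rule gives
\begin{equation}\label{eq:Cramer}
\pi_i(n)=\pm\frac{c_{N+1}}{c_N}\,\frac{\Delta(n+e_i)}{\Delta(n)}\neq0,
\end{equation}
with a sign independent of the chain.

Applying $\lambda_N$ to $y_{i(k)}=y_i-a_iy_k$ we find $a_i=\pi_i/\pi_k$. Hence $\pi_ky_{i(k)}=-\pi_iy_{k(i)}$, and applying $\lambda_{N+1}$ we get $\pi_k\pi_{i(k)}=-\pi_i\pi_{k(i)}$ for $i\neq k$. The signs $\sigma_i$ satisfy the same relation. So the equations $\tau_{(i)}=\sigma_i\pi_i\tau$ are compatible, and their solution with $\tau(\gamma(0))=c_0$ has $\tau(\gamma(t))=c_t$. Formula \eqref{eq:tau} follows from \eqref{eq:Cramer}.

For this function $p_i=\pi_i$, and therefore $A_{ij}=\Psi^1_{ij}$. So the matrices of Lemma~\ref{lem:chain}(a) are the $T_k(n)$. They satisfy \eqref{eq:zc} because the frames are invertible, and $\tau$ is a solution by Lemma~\ref{lem:zc}.

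Conversely, let $\tau$ be a solution and take $\Phi$, with rows $y_i$, from Proposition~\ref{prop:wave}. By \eqref{eq:Ty} the module $\Bbbk[x]^m\Phi(n+e_k)$ consists of the rows $\sum_if_i(x)y_i(n)$ with polynomial $f_i$ such that $\sum_if_i(x_{|n|+1})p_i(n)=0$. It does not depend on $k$. Thus $\Bbbk[x]^m\Phi(n)$ depends only on $|n|$, and these modules form a perfect chain with frames $\Phi(n)$. Build a solution from this chain with $c_t=\tau(\gamma(t))$. By Lemma~\ref{lem:step} it has the same $A_{ij}$ as $\tau$. It agrees with $\tau$ on $\gamma$, so it equals $\tau$.
\end{proof}

\section{The Cauchy problem and the Laurent property}\label{sec:Cauchy}

\subsection{Admissible staircases}\label{sec:adm}
We call a staircase \emph{admissible} if for all $l<k$
\begin{itemize}
\item[(A1)] between any two occurrences of the letter $k$ there is an occurrence of $l$;
\item[(A2)] $\gamma_l(t)-\gamma_k(t)\to\pm\infty$ as $t\to\pm\infty$.
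\end{itemize}
Given real numbers $v_1>\dots>v_m>0$, choose $\theta_k$ so that the numbers $(s+\theta_k)/v_k$, $s\in\ZZ$, $1\leq k\leq m$, are distinct. List them in increasing order and record the indices $k$. This produces an admissible staircase in the direction $v$. For integer $v$ it satisfies $\gamma(t+|v|)=\gamma(t)+v$.

The points listed in \eqref{eq:Sigma} are distinct. Indeed, those with $|n|=t$ differ from $\gamma(t)$ by $0$, by $e_j-e_{k(t-1)}$ with $j>k(t-1)$, or by $e_{k(t)}-e_j$ with $j>k(t)$.

Consider elementary matrices $T_t$ of type $k(t)$, with $\xi=x-x_{t+1}$ and with entries $a_j(t),b_j(t)$ in a commutative ring $R$. We call these entries \emph{free} if $j>k(t)$. A pair $s<t$ is a \emph{link} if the letters $j=k(s)$ and $i=k(t)$ differ and neither occurs strictly between $s$ and $t$. The corresponding \emph{link relation} is
\begin{equation}\label{eq:link}
a_i(s)+\sum_{s<r<t}a_i(r)b_j(r)+b_j(t)=0 .
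\end{equation}

\begin{Lem}\label{lem:elim}
On an admissible staircase the link relations impose no condition on the free entries, and they determine all the other entries as polynomials in the free ones with integer coefficients.
\end{Lem}
\begin{proof}
Exactly one of the two end terms of \eqref{eq:link} is not free: $b_j(t)$ if $j<i$, and $a_i(s)$ if $i<j$. By (A1), in the subword formed by two letters both neighbours of the larger letter are the smaller one. So each entry which is not free is an end term of exactly one link.

A middle factor $a_i(r)$ which is not free is the end term of the link $(r,t)$. A middle factor $b_j(r)$ which is not free is the end term of the link $(s,r)$. Both links are shorter than $(s,t)$, so the relations can be solved uniquely by induction on $t-s$.
\end{proof}

\subsection{Construction of the solution from the initial data}
The link relations turn out to be the only relations along $\gamma$.

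\begin{Prop}\label{prop:key}
Let $\gamma$ be admissible. There is a sequence $\Psi_t\in\cG(R)$, $t\in\ZZ$, with
\begin{equation}\label{eq:rec}
\Psi_{t+1}x^{e_{k(t)}}=T_t\Psi_t
\end{equation}
if and only if all link relations hold. It is unique up to $\Psi_t\mapsto\Psi_tD$, where $D\in\cG(R)$ is diagonal and independent of $t$.
\end{Prop}
\begin{proof}
Let $(s,t)$ be a link with the letters $j,i$. If \eqref{eq:rec} holds for the steps $s,\dots,t-1$, then Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:sum}
(\Psi_t^1)_{ij}=-a_i(s)-\sum_{s<r<t}a_i(r)b_j(r).
\end{equation}
At step $t$ the same Lemma requires $(\Psi_t^1)_{ij}=b_j(t)$. This proves necessity.

Assume now the link relations. We first solve \eqref{eq:rec} on finite intervals. Start with $\Psi_{t_0}=I$ and suppose that $\Psi_{t_0},\dots,\Psi_t$ have been found. Let $i=k(t)$. By Lemma~\ref{lem:step} we can continue if $(\Psi^1_t)_{ij}=b_j(t)$ for all $j\neq i$. There are two cases for each $j$.

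If the last occurrence of $i$ or $j$ in $[t_0,t)$ is a $j$, then the required equality follows from \eqref{eq:sum} and \eqref{eq:link}.

Otherwise put $\delta(r)=\gamma_i(r)-\gamma_j(r)$. We claim that $\delta(r)\leq\delta(t)$ for $t_0\leq r\leq t$. This is clear if neither letter occurs in $[t_0,t)$. If the last one is $i$, then $i$ occurs twice with no $j$ in between, so $i<j$ by (A1). Then in the subword of $[t_0,t)$ formed by these two letters every $j$ is followed by an $i$, which proves the claim. Consequently the substitution
\[
\Psi_r\mapsto\Psi_r\big(I+\lambda x^{\delta(r)-\delta(t)-1}E_{ij}\big),\qquad t_0\leq r\leq t,\quad\lambda\in R,
\]
keeps all $\Psi_r$ in $\cG(R)$. It multiplies $\Psi_rx^{\gamma(r)}$ from the right by a matrix independent of $r$, so it preserves \eqref{eq:rec}. It adds $\lambda$ to $(\Psi^1_t)_{ij}$ and changes no other entry of $\Psi^1_t$. A suitable $\lambda$ therefore gives the required equality.

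Next we compare two solutions $\Psi_t$, $\tilde\Psi_t$ on an interval. The matrix $G=x^{-\gamma(t)}\Psi_t^{-1}\tilde\Psi_tx^{\gamma(t)}$ does not depend on $t$. So $G_{ii}=1+O(x^{-1})$, and
\begin{equation}\label{eq:G}
G_{ij}=O\big(x^{\gamma_j(t)-\gamma_i(t)-1}\big),\qquad i\neq j,
\end{equation}
for every $t$ in the interval. On the whole line (A2) forces $G$ to be diagonal, which proves uniqueness.

Finally take solutions on the intervals $[-M,M]$, and use diagonal factors to make the diagonal entries of $\Psi_0$ equal to $1$. By \eqref{eq:G} and (A2), any two of these $\Psi_0$ with indices at least $M$ agree up to an order which tends to infinity with $M$. So they converge $x^{-1}$-adically. Since $T_t$ is invertible over $R((x^{-1}))$, the $\Psi_t$ converge for each $t$ as well. The limits lie in $\cG(R)$ and satisfy \eqref{eq:rec}.
\end{proof}

Let $\cR$ be the ring of polynomials over $\ZZ$ in independent variables $x_t$ ($t\in\ZZ$) and $X_s$ ($s\in\Sigma$), with the variables $c_t=X_{\gamma(t)}$ inverted.

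\begin{Th}\label{th:Cauchy}
Let $m\geq2$ and let $\gamma$ be an admissible staircase.
\begin{enumerate}
\item Over the field of fractions of $\cR$ the system \eqref{eq:H}--\eqref{eq:F} has exactly one nowhere vanishing solution on $\ZZ^m$ with $\tau(s)=X_s$ for $s\in\Sigma$. All its values belong to $\cR$.
\item Every nowhere vanishing solution over any field is obtained from it by substituting its nodes and its values on $\Sigma$.
\item Any substitution with all $c_t\neq0$ gives a solution of the equations cleared of denominators. For any fixed complex nodes this solution vanishes nowhere, provided the data avoid a countable union of hypersurfaces.
\end{enumerate}
\end{Th}
\begin{proof}
For a solution, the entries of $T_t=T_{k(t)}(\gamma(t))$ are
\begin{equation}\label{eq:data}
a_j(t)=\pm\frac{\tau(\gamma(t)+e_j)}{\tau(\gamma(t+1))},\qquad
b_j(t)=\pm\frac{\tau(\gamma(t+1)-e_j)}{\tau(\gamma(t))},
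\end{equation}
with the signs given by \eqref{eq:A} and \eqref{eq:ab}. Define the free entries in $\cR$ by these formulas, with $X_s$ in place of $\tau(s)$. Lemma~\ref{lem:elim} supplies the other entries, and Proposition~\ref{prop:key} gives $\Psi_t\in\cG(\cR)$. The coefficients $Z_{tu}$ and the minors \eqref{eq:Delta} then lie in $\cR$. Define $\tau(n)\in\cR$ by \eqref{eq:tau}.

Let $\tau'$ be a nowhere vanishing solution over some field. By Propositions~\ref{prop:wave} and~\ref{prop:key} its matrices along $\gamma$ satisfy the link relations. By Lemma~\ref{lem:elim} they are the specializations of the $T_t$. Hence its frames along $\gamma$ differ from the specialized frames by a diagonal factor $D\in\cG$. Right multiplication by $D$ acts on each $H_{\gamma(M)}/H_n$ by a unitriangular matrix, so it does not change $\Delta(n)$. By Proposition~\ref{prop:det}, $\tau'$ is the specialization of $\tau$. This proves (2) and the uniqueness in (1).

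Applying (2) to the solution \eqref{eq:vac} we see that $\Delta(n)\neq0$ in $\cR$ for every $n$. So the chain of Lemma~\ref{lem:chain}(b) is perfect over the field of fractions. By Proposition~\ref{prop:det}, $\tau$ is a solution, it equals $c_t$ at $\gamma(t)$, and its matrices along $\gamma$ are the $T_t$. Comparison of the free entries with \eqref{eq:data} gives $\tau(s)=X_s$ on $\Sigma$, and (1) follows.

The first claim of (3) holds because the cleared equations are identities in $\cR$. For the second, give $X_s$ the weight $\rho(s)$ and $x_t$ the weight $1$. By the scaling symmetry and uniqueness, $\tau(n)$ is homogeneous. Its part free of nodes is non-zero by \eqref{eq:vac}, and all the other terms have smaller weight in the variables $X_s$. So $\tau(n)$ remains a non-zero Laurent polynomial when the nodes are given any complex values.
\end{proof}

\begin{Rem}
In particular, each $\tau(n)$ depends on finitely many initial values, and zeros of $\tau$ away from the staircase do not obstruct the evolution. The number $2(m-k)$ of free entries at a step of type $k$ parallels the affine charts found by Krylov and Perunov~\cite{KP} on convolutions of slices in the affine Grassmannian.
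\end{Rem}

\begin{Rem}
Exchanging $n_i$ with $n_{i+1}$ and multiplying $\tau$ by $(-1)^{n_in_{i+1}}$ preserves the system. So the Theorem covers all directions with distinct positive components.

Distinctness is necessary. Multiply a perfect chain from the right by $g=I+\lambda x^{-r}E_{ij}$, where $i\neq j$ and $\lambda$ is a new variable. Normality of a point is the non-vanishing of a polynomial in $\lambda$, so the chain remains perfect. In the half-space $n_i-n_j<r$ the new frames are $\Phi(n)g$. The only change of the functions \eqref{eq:A} there is that $A_{ij}$ increases by $\lambda$ when $n_i-n_j=r-1$. After adjusting a factor depending on $|n|$ we obtain two different solutions which agree on the half-space. Hence no set on which some $n_i-n_j$ is bounded from above can carry Cauchy data.
\end{Rem}

\subsection{The Paszkowski constraint}
For vanishing nodes the function $F(|n|)$ in Theorem~\ref{th:Cauchy} is determined by the data. Normalizing it to $1$ by a factor depending on $|n|$ would introduce new denominators. Instead we remove one initial value per step.

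Let $m\geq3$. Call an admissible staircase \emph{alternating} if $k(t)=1$ exactly for even $t$. One obtains such a staircase by inserting the letter $1$ between consecutive letters of any admissible word in $2,\dots,m$. Put
\[
\Sigma'=\Sigma\setminus\{\gamma(t)-e_{k(t)},\ \gamma(t+1)+e_{k(t)} : t\ \text{odd}\}.
\]

\begin{Cor}\label{cor:Pasz}
For an alternating staircase, the system \eqref{eq:H}, \eqref{eq:P} has exactly one nowhere vanishing solution on $\ZZ^m$ whose values on $\Sigma'$ are given independent variables. All its values are Laurent polynomials in these variables over $\ZZ$, with only the $c_t$ in denominators. Every nowhere vanishing solution is a specialization of it.
\end{Cor}
\begin{proof}
Set the nodes to zero. Then $F\equiv1$ if and only if $F(\gamma(t))=1$ for all $t$. By \eqref{eq:Fab} this means
\[
\sum_{j=1}^ma_j(t)b_j(t-1)=f_t,\qquad f_t=\pm\frac{c_t^2}{c_{t-1}c_{t+1}},
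\]
with a fixed sign for each $t$. Let $t$ be odd and $k=k(t)$. The links $(t-1,t)$ and $(t,t+1)$ give $b_1(t)=-a_k(t-1)$ and $a_1(t)=-b_k(t+1)$. So the conditions at $t$ and $t+1$ become
\begin{align*}
b_k(t-1)&=b_k(t+1)+f_t-\sum_{j\neq1,k}a_j(t)b_j(t-1),\\
a_k(t+1)&=a_k(t-1)+f_{t+1}-\sum_{j\neq1,k}a_j(t+1)b_j(t).
\end{align*}
Call the free entries on the left sides \emph{marked}. By \eqref{eq:data} they correspond to the points removed from $\Sigma$.

We claim that the two sums, expressed in free entries, contain no marked entry. Their factors taken at even times are free and unmarked, because $j\neq k$. Those taken at time $t$ are either free and unmarked, or are determined by a link whose letters are both at least $2$. In the relation \eqref{eq:link} of such a link, a middle factor $a_i(r)$ could be marked only if $k(r-1)=i$, and $b_j(r)$ only if $k(r+1)=j$. The definition of a link excludes both. The middle factors which are not free come from shorter links of the same kind, and the claim follows by induction.

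Finally, $b_k(t+1)$ is marked only if $k(t+2)=k$, and $a_k(t-1)$ only if $k(t-2)=k$. Since $m\geq3$, every run of equal letters at odd times is finite. So the displayed equations determine the marked entries uniquely, as polynomials in the $f_t$ and the unmarked free entries. Substitute these polynomials into the solution of Theorem~\ref{th:Cauchy}. The resulting values are non-zero, because they specialize to \eqref{eq:vac}.
\end{proof}

\begin{Rem}
Taking $c_t=\pm1$ and arbitrary integers at the other points of $\Sigma'$ gives integer-valued solutions of \eqref{eq:H}, \eqref{eq:P} on $\ZZ^m$. For $m=3$ the simplest alternating word has period $121213$. Its direction is $(3,2,1)$, and $\Sigma'$ has $16$ points per period.
\end{Rem}

\section{Complete integrability of the periodic reductions}\label{sec:periodic}

\subsection{The phase space and the integrals}
In this Section $\Bbbk=\CC$. Fix integers $v_1>\dots>v_m>0$ and an invertible matrix $\kappa=\diag(\kappa_1,\dots,\kappa_m)$, and put
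\[
L=|v|,\qquad d=\sum_{l=1}^m(m-l)v_l .
\]
Assume $x_{t+L}=x_t$, and take an admissible staircase with $\gamma(t+L)=\gamma(t)+v$. We call a solution \emph{periodic} if
\begin{equation}\label{eq:per}
A_{ij}(n+v)=\kappa_i^{-1}\kappa_jA_{ij}(n).
\end{equation}
Solutions with $\tau(n+v)=\tau(n)$ satisfy this condition with $\kappa_i=\sigma_i(v)$. We identify solutions which differ by a factor depending on $|n|$.

The \emph{phase space} $\cP$ is the set of sequences $T_t$ which satisfy the link relations and $T_{t+L}=\kappa^{-1}T_t\kappa$. Conjugation by $\kappa$ multiplies each link relation by a constant. So by Lemma~\ref{lem:elim} we have $\cP=\CC^{2d}$, with the free entries at times $0\leq t<L$ as coordinates.

For a point of $\cP$ let $\Phi_t=\Psi_tx^{\gamma(t)}$ be given by Proposition~\ref{prop:key}. The uniqueness statement there gives
\begin{equation}\label{eq:Floquet}
\kappa\Phi_{t+L}=\Phi_t\Lambda,\qquad \Lambda=\diag(\Lambda_1,\dots,\Lambda_m),\qquad \Lambda_j=\kappa_jx^{v_j}\big(1+O(x^{-1})\big).
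\end{equation}
Thus the chain satisfies $W_{N+L}=W_N\Lambda$. If it is perfect, then $\kappa\Phi(n+v)=\Phi(n)\Lambda$ for all $n$, and the solution is periodic.

The monodromy matrix $\mathcal M=\kappa T_{L-1}\cdots T_0$ satisfies $\mathcal M\Phi_0=\Phi_0\Lambda$. Therefore
\begin{equation}\label{eq:curve}
P(x,y)=\det(yI-\mathcal M)=\prod_j(y-\Lambda_j)=y^m+\sum_{r=1}^m(-1)^rh_r(x)y^{m-r},
\end{equation}
where $h_r$ is a polynomial of degree $v_1+\dots+v_r$ with leading coefficient $\kappa_1\cdots\kappa_r$. Moreover $h_m=\det\kappa\prod_{t=1}^L(x-x_t)$. The non-leading coefficients of $h_1,\dots,h_{m-1}$ are $d$ in number, and they define a polynomial map $h\colon\cP\to\CC^d$. Every point of $\CC^d$ defines in the same way a polynomial $P$.

\subsection{The spectral transform}
Let $\Gamma^\circ$ be the affine curve $P=0$. Put $Q_t=(x_t,0)\in\Gamma^\circ$, and define divisors $D_N$ by $D_0=0$ and $D_N-D_{N-1}=Q_N$.

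\begin{Lem}\label{lem:spec}
For generic $P$ the curve $\Gamma^\circ$ is smooth. In that case its smooth completion $\Gamma$ is connected, has $m$ points $\infty_1,\dots,\infty_m$ at infinity, and has genus $g=d-m+1$. For a line bundle $\cL$ of degree $d$ on $\Gamma$ put
\[
\cL_n=\cL\Big(\sum_j(n_j-1)\infty_j-D_{|n|}\Big).
\]
The points of the level set of $h$ over $P$, taken up to conjugation by constant diagonal matrices, correspond bijectively to the classes of bundles $\cL$ with $H^0(\cL_{\gamma(t)})=0$ for $0\leq t<L$. A point $n$ is normal if and only if $H^0(\cL_n)=0$.
\end{Lem}
\begin{proof}
Write $P=P_0+cy$, where $c$ is, up to sign, the constant term of $h_{m-1}$. A singular point with $y\neq0$ exists only if $c$ is a critical value of $-P_0/y$. A singular point with $y=0$ requires $h_{m-1}(x_t)=0$ for some $t$. Each condition excludes finitely many $c$, so the generic curve is smooth.

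The Newton polygon shows that $P$ has $m$ roots $\Lambda_j\in\CC((x^{-1}))$ of the form \eqref{eq:Floquet}. They define the points $\infty_j$, at which $x^{-1}$ is a local parameter. Two non-trivial factors of $P$ would have a resultant of positive degree, and so they would meet at a singular point. Hence $\Gamma$ is connected. The discriminant of $P$ has degree $2\sum_{l<k}v_l=2d$, and the Riemann--Hurwitz formula gives $g=d-m+1$. The divisor of $y$ is $D_L-\sum_jv_j\infty_j$. So $\cL_{n+v}\cong\cL_n$, and $\deg\cL_n=g-1$.

Given $\cL$, choose formal trivializations at the $\infty_j$. The expansions at these points embed $W_N=H^0(\Gamma^\circ,\cL(-D_N))$ in $H$. This is a chain with $W_{N+L}=W_N\Lambda$, and
\[
W_{|n|}\cap H_n=H^0(\cL_n),\qquad H/(W_{|n|}+H_n)=H^1(\cL_n).
\]
By the Riemann--Roch theorem, $n$ is normal exactly when $H^0(\cL_n)=0$. If this holds along $\gamma$, then the frames satisfy \eqref{eq:Floquet} by their uniqueness. Lemma~\ref{lem:chain}(a) and Proposition~\ref{prop:key} now give a point of $\cP$ with spectral polynomial $P$. A change of trivializations multiplies the chain by an invertible diagonal series, and it conjugates the $T_t$ by the constant term of that series.

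Conversely, take a point of the level set. Its chain consists of modules over $\CC[x,y]/(P)$, with $y$ acting as $\Lambda$. They are torsion free, and they are free of rank $m$ over $\CC[x]$. So $W_0$ is the module of sections of a line bundle on $\Gamma^\circ$, and the embedding in $H$ extends it to a bundle $\cL$ on $\Gamma$. The quotient $W_N/W_{N+1}$ is one-dimensional and is annihilated by $x-x_{N+1}$ and by $y$. Hence $W_N=H^0(\Gamma^\circ,\cL(-D_N))$. Normality of $\gamma(0)$ forces $\deg\cL=d$. The chain is unique up to a diagonal factor, so the two constructions are mutually inverse.
\end{proof}

\subsection{The symplectic structure}
For an elementary matrix of type $k$ put $\omega(T)=\sum_{j\neq k}db_j\wedge da_j$. On $\cP$ we consider the closed polynomial form
\begin{equation}\label{eq:Omega}
\Omega=\sum_{t=0}^{L-1}\omega(T_t).
\end{equation}
The sum includes the entries which are not free.

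\begin{Lem}\label{lem:closed}
On any family of nowhere vanishing solutions with fixed nodes,
\[
\omega(T_k)+\omega(T_{l(k)})=\omega(T_l)+\omega(T_{k(l)}).
\]
\end{Lem}
\begin{proof}
We have $\omega(T_k)=-d\vartheta_k$, where $\vartheta_k=\sum_{i\neq k}A_{ki}\,dA_{ik(k)}$. In the notation of the proof of Lemma~\ref{lem:zc}, equations \eqref{eq:Darboux} give $A_{jk(k)}=\hat A_{jk}-\hat A_{jl}u$ and $A_{lj(k)}=A_{lj}+uA_{kj}$. Therefore
\[
\vartheta_k+\vartheta_{l(k)}=\sum_j\big(A_{kj}\,d\hat A_{jk}+A_{lj}\,d\hat A_{jl}\big)+d(u\hat A_{kl})+Y_{kl}\,du .
\]
Exchanging $k$ and $l$ replaces $u$ by $1/u$. By \eqref{eq:Y} the two expressions differ by an exact form plus $(x_{|n|+2}-x_{|n|+1})\,du/u$, and this difference is closed.
\end{proof}

For a Laurent series $f$ let $f_+$ be its polynomial part, let $f_-=f-f_+$, and let $\Res f$ be the coefficient of $x^{-1}$. Define polynomial functions $J_{i,r}$ on $\cP$ by
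\[
\Lambda_i=\kappa_ix^{v_i}\exp\sum_{r\geq0}J_{i,r}x^{-r-1}.
\]
The components of $h$ are polynomials in the $J_{i,r}$.

\begin{Lem}\label{lem:Ham}
For all $i,r$ there is a vector field $V$ on $\cP$ which preserves the polynomial $P$ and satisfies $\Omega(V,\cdot)=dJ_{i,r}$.
\end{Lem}
\begin{proof}
Put $K_t=x^r\Phi_tE_{ii}\Phi_t^{-1}$. Then $K_{t+1}T_t=T_tK_t$ and $K_{t+L}=\kappa^{-1}K_t\kappa$. Define $V$ by
\[
\dot T_t=(K_{t+1})_+T_t-T_t(K_t)_+=T_t(K_t)_--(K_{t+1})_-T_t .
\]
Write $T_t=B\Xi C$ as in \eqref{eq:T}, and let $\tilde K=CK_tC^{-1}$ and $\hat K=\Xi\tilde K\Xi^{-1}=B^{-1}K_{t+1}B$. Then $B^{-1}\dot T_tC^{-1}=\hat K_+\Xi-\Xi\tilde K_+$. Since $(\xi f)_+-\xi f_+=\Res f$, the only non-zero entries of this matrix are $-\Res\hat K_{jk}$ at $(j,k)$ and $\Res\tilde K_{kj}$ at $(k,j)$, for $j\neq k$. Hence $\dot T_t$ is the variation of an elementary matrix, with
\begin{equation}\label{eq:flow}
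\dot a_j=\Res\hat K_{jk},\qquad \dot b_j=-\Res\tilde K_{kj}.
\end{equation}

Over the ring $\CC[\epsilon]/(\epsilon^2)$ the series $(I-\epsilon(K_t)_-)\Psi_t$ lie in $\cG$ and solve \eqref{eq:rec} for the matrices $T_t+\epsilon\dot T_t$. By Proposition~\ref{prop:key} these matrices satisfy the link relations, so $V$ is tangent to $\cP$. It preserves $P$, because $\dot{\mathcal M}=[(K_0)_+,\mathcal M]$.

For an arbitrary tangent vector $\delta$, differentiation of $\mathcal M\Phi_0=\Phi_0\Lambda$ gives
\[
\delta J_{i,r}=\Res x^r\frac{\delta\Lambda_i}{\Lambda_i}=\Res\tr\big(K_0\mathcal M^{-1}\delta\mathcal M\big)=\sum_{t=0}^{L-1}\Res\tr\big(K_tT_t^{-1}\delta T_t\big).
\]
From \eqref{eq:T} we find
\[
\tr(K_tT_t^{-1}\delta T_t)=-\sum_{j\neq k}\big(\hat K_{jk}\,\delta b_j+\tilde K_{kj}\,\delta a_j\big).
\]
By \eqref{eq:flow} its residue is $\sum_j(\dot b_j\,\delta a_j-\dot a_j\,\delta b_j)$, and the sum over $t$ is $\Omega(V,\delta)$.
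\end{proof}

For $w\in\ZZ^m$ let $\cS_w$ be the map which sends the data of a periodic solution $A_{ij}(n)$ to the data of $A_{ij}(n+w)$. On chains it acts by $W_N\mapsto W_{N+|w|}x^{-w}$. It replaces the nodes $x_t$ by $x_{t+|w|}$, which has no effect in the autonomous case.

\begin{Th}\label{th:Liouville}
Let $m\geq2$. For all integers $v_1>\dots>v_m>0$, all $\kappa$ and all $L$-periodic nodes the following hold.
\begin{enumerate}
\item The $\cS_w$ are commuting birational maps of $\cP=\CC^{2d}$ which preserve $\Omega$ and $h$.
\item The form $\Omega$ is symplectic on a dense open set, and the $d$ components of $h$ are functionally independent and in involution.
\item A generic level set of $h$, modulo diagonal conjugation, is the complement of at most $L$ translates of the theta divisor in $\mathrm{Pic}^d(\Gamma)$, where $\Gamma$ has genus $d-m+1$. On it $\cS_w$ acts as the translation
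\[
\cL\mapsto\cL\Big(\sum_jw_j\infty_j-D_{|w|}\Big).
\]
\end{enumerate}
\end{Th}
\begin{proof}
A generic line bundle of degree $g-1$ has no sections. So Lemma~\ref{lem:spec} shows that no $\Delta(n)$ vanishes identically on $\cP$, and that the image of $h$ is dense. The second fact gives the independence in (2). By the first, the chain is perfect outside a countable union of hypersurfaces, and by \eqref{eq:tau} all $A_{ij}(n)$ are rational functions on $\cP$. Shifts take perfect chains to perfect chains, and on these $\cS_w\cS_{w'}=\cS_{w+w'}$. Hence the maps are birational and commute.

The action on chains leaves $\Lambda$ unchanged, so it preserves $h$. It replaces $\cL_n$ by $\cL_{n+w}$, which together with Lemma~\ref{lem:spec} proves (3).

By Lemma~\ref{lem:closed} the sum of the forms $\omega(T_k(n))$ along an oriented lattice path depends only on its end points. By \eqref{eq:per} these forms are invariant under $n\mapsto n+v$. So the sum from $n$ to $n+v$ does not depend on $n$. For $n=\gamma(0)$ it is $\Omega$, and for $n=\gamma(0)+w$ it is $\cS_w^*\Omega$. This completes the proof of (1).

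We check non-degeneracy at the origin of $\cP$, where the link relations reduce to $a_i(s)+b_j(t)=0$ to first order. Fix $l<k$. Let $\alpha_s,\beta_s$ be the free entries $a_k,b_k$ at the $s$th occurrence of the letter $l$. At an occurrence of $k$ between the $s$th and the $(s+1)$st occurrence of $l$ we have $b_l=-\alpha_s$ and $a_l=-\beta_{s+1}$ to first order. So the pair $l,k$ contributes
\[
\sum_{s=1}^{v_l}d\beta_s\wedge d\alpha_s-\sum_{s\in O}d\beta_{s+1}\wedge d\alpha_s,
\]
where $O\subset\{1,\dots,v_l\}$ has $v_k<v_l$ elements and $\beta_{v_l+1}$ is a constant multiple of $\beta_1$. The matrix of this pairing is the identity minus a weighted cyclic shift with at least one entry missing. Such a shift is nilpotent, so the pairing is non-degenerate. Different pairs involve different coordinates. Thus $\Omega$ is non-degenerate at the origin, and hence on a dense open set.

On that set Lemma~\ref{lem:Ham} shows that the Hamiltonian field of each $J_{i,r}$ preserves all the others. So the $J_{i,r}$, and with them the components of $h$, are in involution.
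\end{proof}

\begin{Rem}
For vanishing nodes, a solution with nowhere vanishing $F$ can be normalized to $F\equiv1$ by a factor depending on $|n|$. So the Theorem applies also to the system \eqref{eq:H}, \eqref{eq:P}. For $m=3$ and $v=(3,2,1)$, for instance, we obtain commuting symplectic maps of $\CC^{16}$ with eight integrals and spectral curves of genus six.
\end{Rem}

\section{Conclusion}
The equations of the Hermite--Pad\'e table were known to admit a linear problem. We have shown that on the whole lattice they have a well-posed Cauchy problem with the Laurent property, and that their periodic reductions are completely integrable. Both results hold for any number of variables and for the non-autonomous system. They rest on the fact that along an admissible staircase the system is equivalent to the triangular relations \eqref{eq:link}.

Two questions are not settled here. Our staircases are monotone, so directions with components of both signs are not covered. We have also not treated the non-commutative systems of~\cite{Dol-NC,Dol-BO}, for which the minors \eqref{eq:Delta} would have to be replaced by quasideterminants.

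\end{document}
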